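\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\core}{\mathcal{P}}

\title[The fibres of a Poisson order]{Taylor series, symplectic cores and the fibres of a Poisson order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Gordon showed that a complex Poisson order has isomorphic fibres at any two points of the same symplectic core. We give a short algebraic proof, which rests on the Leibniz rule, Nakayama's lemma and the Nullstellensatz. One Taylor series, in infinitely many variables, both detects the Poisson core of a point and trivialises the order. The proof works over any algebraically closed field of characteristic zero, and the isomorphism it produces respects every Poisson ideal.
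\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{start}
A family of algebras ought to be constant in any direction along which it can be differentiated. For algebras finite over their centres, this expectation is made precise by the main theorem of Brown and Gordon \cite[Theorem 4.2]{BG}. Let $A$ be a complex Poisson order over a central subalgebra $Z_0$, and for a maximal ideal $\m_x$ of $Z_0$ put $A_x=A/\m_xA$. The theorem says that \emph{if $\m_x$ and $\m_y$ contain the same Poisson ideals, then $A_x$ and $A_y$ are isomorphic algebras}. It reduces the study of the simple $A$-modules to that of one finite dimensional algebra for each symplectic core.

In this paper we give an elementary proof of this theorem. As in \cite{BG}, the algebra $Z_0$ may be singular or non-reduced, $A$ need not be projective over it, and nothing is assumed about the symplectic leaves.

\subsection{}\label{history}
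The first results of this kind are due to De Concini, Lyubashenko and Procesi \cite[Corollary 9.2]{DeCL}, \cite[Corollary 11.8]{DeCP}, for $A$ free over a smooth $Z_0$ with algebraic leaves. The proof in \cite{BG}, which remains the one cited in recent work such as \cite{BY} and \cite{SZ}, extends their analytic method. It has four stages.
\begin{itemize}
\item The singular locus and the loci where the rank of $A$ jumps are shown to be Poisson, so that one can pass to a vector bundle on a smooth variety.
\item Holomorphic Hamiltonian flows are lifted to this bundle, and the lifts are shown to preserve multiplication.
\item These flows are shown to sweep out a Zariski dense subset of the closure of the core.
\item Orbit closures are compared in the variety of algebra structures on $\C^n$.
\end{itemize}

\subsection{}\label{idea}
Our argument uses none of these stages. List the Hamiltonian derivations in a sequence $\delta_1,\delta_2,\ldots$, repeating each member of a spanning set infinitely often, and consider the formal expression
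\[
a\longmapsto \big(e^{t_1\delta_1}e^{t_2\delta_2}\cdots\big)(a) \pmod{\m_x}.
\]
On $Z_0$ this is a homomorphism to the local domain $R=\C[[t_1,t_2,\ldots]]$. Because of the repetitions, \emph{its kernel is exactly the Poisson core of $\m_x$}. On $A$ it gives, by Nakayama's lemma, \emph{an isomorphism $A\otimes_{Z_0}R\cong A_x\otimes_{\C}R$}. So if $\m_x$ and $\m_y$ have the same core, then $A_x$ and $A_y$ become isomorphic after an extension of scalars. The Nullstellensatz removes the extension.

\subsection{}\label{credit}
The devices we use come from differential algebra. Exponentiating a derivation in order to study its stable ideals goes back at least to Seidenberg \cite{Sei}; see \cite{Hei} for general Taylor homomorphisms. Ordered monomials in non-commuting derivations appear in Dixmier's proof that the core of a prime ideal is prime \cite[3.3.2]{Dix}, and our series is a relative of the generating series of Chen and Fliess \cite{Fli}. Trivialising a module with connection over a power series ring is classical \cite[Section 8]{Katz}; for modules over differentially simple rings see \cite{And} and \cite{Mau}. Our last step imitates the usual proof that Picard--Vessiot rings are unique.

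The closest algebraic work is Skryabin's. In \cite{Sk1} he compares the ranks of an equivariant module at maximal ideals containing the same stable ideals. In \cite{Sk2}, as we recall it, he extends the isomorphism of fibres to actions of cocommutative Hopf algebras over algebraically closed fields. We have not been able to consult \cite{Sk2}, so we cannot compare the two arguments or exclude an overlap, and we claim no novelty for the passage from $\C$ to other fields. What we offer is the short, direct proof outlined in (\ref{idea}). It depends on none of the works just mentioned, and on no result of \cite{BG}.

\subsection{}
Section \ref{orders} contains the definitions. In Section \ref{taylor} we construct the Taylor series and establish its two properties. Section \ref{fibres} deduces the theorem, and ends with a refinement and some comments on the hypotheses.

\subsection{}\label{conv}
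Throughout, $k$ is an algebraically closed field of characteristic zero, algebras are unital, and $\otimes$ without a subscript means $\otimes_k$. We use the following textbook facts.
\begin{itemize}
\item \emph{Nakayama's lemma.} If $M$ is a finitely generated module over a commutative local ring with maximal ideal $\n$, then elements of $M$ whose images span $M/\n M$ generate $M$. The ring need not be noetherian.
\item \emph{The Nullstellensatz.} Every maximal ideal of a commutative affine $k$-algebra has residue field $k$.
\item \emph{The Artin--Tate lemma} \cite[13.9.10]{MR}. If an affine $k$-algebra is a finitely generated module over a central subalgebra, then that subalgebra is affine.
\end{itemize}

\section{Poisson orders}\label{orders}

\subsection{Definition and notation}\label{setup}
Let $A$ be an affine $k$-algebra and $Z_0$ a central subalgebra over which $A$ is a finitely generated module. Following \cite[2.1]{BG}, we call $A$ a \emph{Poisson $Z_0$-order} when it is equipped with a linear map
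\[
D:Z_0\longrightarrow \mathrm{Der}_k(A),\qquad z\longmapsto D_z,
\]
such that each $D_z$ preserves $Z_0$ and $\{z,z'\}=D_z(z')$ is a Poisson bracket on $Z_0$. We fix such an order from now on.

Since $Z_0$ is affine, we may identify a point $x$ of $\mathcal{Z}=\mathrm{Maxspec}(Z_0)$ with a homomorphism $x:Z_0\to k$, whose kernel we denote by $\m_x$. The \emph{fibre} of $A$ at $x$ is the finite dimensional algebra
\[
A_x=A/\m_xA=A\otimes_{Z_0,x}k,
\]
and $\pi_x:A\to A_x$ is the quotient map.

\subsection{Symplectic cores}\label{cores}
An ideal of $Z_0$, or a two-sided ideal of $A$, is \emph{Poisson} if every $D_z$ preserves it. The \emph{Poisson core} $\core(\m_x)$ is the largest Poisson ideal of $Z_0$ inside $\m_x$. Points $x$ and $y$ lie in the same \emph{symplectic core} when $\core(\m_x)=\core(\m_y)$.

\section{The Taylor series at a point}\label{taylor}

\subsection{Power series}\label{series}
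Let $\alpha=(\alpha_1,\alpha_2,\ldots)$ range over the sequences of non-negative integers with only finitely many non-zero terms, and put $t^\alpha=t_1^{\alpha_1}t_2^{\alpha_2}\cdots$. Let
\[
R=k[[t_1,t_2,\ldots]]
\]
be the ring of all formal sums $\sum_\alpha c_\alpha t^\alpha$ with $c_\alpha\in k$. Multiplication makes sense because each $\alpha$ has only finitely many decompositions $\beta+\gamma$.

The ring $R$ is a domain, since two non-zero series stay non-zero when all but a suitable finite set of variables are set to $0$. It is local, with maximal ideal $\n$ the series without constant term, since $\sum_{j\geq0}f^j$ inverts $1-f$ for $f\in\n$. If $B$ is a finite dimensional algebra, we identify $B\otimes R$ with the algebra of formal sums $\sum_\alpha b_\alpha t^\alpha$, $b_\alpha\in B$.

\subsection{The Taylor homomorphism}\label{hom}
The affine algebra $Z_0$ has a finite or countable basis. We can therefore choose a sequence $\delta_1,\delta_2,\ldots$ which spans $D(Z_0)$ and in which \emph{every term occurs infinitely often}. Put
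\[
\delta^{(\alpha)}=\frac{\delta_1^{\alpha_1}}{\alpha_1!}\circ\frac{\delta_2^{\alpha_2}}{\alpha_2!}\circ\cdots,
\]
a finite composite. For $x\in\mathcal{Z}$ define linear maps
\begin{align*}
\varphi_x&:Z_0\longrightarrow R, & \varphi_x(z)&=\sum_\alpha x\big(\delta^{(\alpha)}z\big)\,t^\alpha,\\
\Phi_x&:A\longrightarrow A_x\otimes R, & \Phi_x(a)&=\sum_\alpha \pi_x\big(\delta^{(\alpha)}a\big)\,t^\alpha.
\end{align*}
Modulo $\n$ these are $x$ and $\pi_x$, and $\Phi_x(z)=1\otimes\varphi_x(z)$ for $z\in Z_0$.

\begin{lem}
The maps $\varphi_x$ and $\Phi_x$ are $k$-algebra homomorphisms, and $\ker\varphi_x=\core(\m_x)$.
\end{lem}

\begin{proof}
Both maps send $1$ to $1$. Applying the Leibniz rule to the factors of $\delta^{(\alpha)}$ one at a time, from right to left, gives
\[
\delta^{(\alpha)}(ab)=\sum_{\beta+\gamma=\alpha}\delta^{(\beta)}(a)\,\delta^{(\gamma)}(b)\qquad(a,b\in A).
\]
The order of the factors is never changed, so the $\delta_i$ need not commute. This identity says that both maps are multiplicative.

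Since every term of our sequence recurs infinitely often, any composite $\delta_{i_1}\cdots\delta_{i_r}$ can be rewritten with strictly increasing indices, and so equals some $\delta^{(\alpha)}$. Conversely, each $\delta^{(\alpha)}$ is a non-zero multiple of such a composite. Hence
\[
\ker\varphi_x=\{z\in Z_0:\ \delta_{i_1}\cdots\delta_{i_r}(z)\in\m_x\text{ for all } r\geq0\text{ and all } i_1,\ldots,i_r\}.
\]
This ideal lies in $\m_x$, is stable under every $\delta_i$, and contains every Poisson ideal which lies in $\m_x$. It is therefore $\core(\m_x)$.
\end{proof}

\subsection{Trivialising the order}\label{triv}
By Lemma \ref{hom} there is a homomorphism of $R$-algebras
\[
\Psi_x:A\otimes_{Z_0,\varphi_x}R\longrightarrow A_x\otimes R,\qquad a\otimes r\longmapsto\Phi_x(a)\,r.
\]

\begin{prop}
The map $\Psi_x$ is an isomorphism.
\end{prop}

\begin{proof}
Choose $a_1,\ldots,a_n\in A$ lifting a basis of $A_x$. The source of $\Psi_x$ is a finitely generated $R$-module whose reduction modulo $\n$ is $A\otimes_{Z_0,x}k=A_x$. By Nakayama's lemma it is generated by the elements $a_i\otimes1$. Their images $\Phi_x(a_i)$ form an $R$-basis of $A_x\otimes R$, because their matrix with respect to the basis $\pi_x(a_i)\otimes1$ is the identity modulo $\n$, and so has invertible determinant. A linear map which takes a generating family to a basis is bijective.
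\end{proof}

\section{The isomorphism of fibres}\label{fibres}

\subsection{Removing an extension of scalars}\label{descent}
The following lemma is standard.

\begin{lem}
Let $B$ and $C$ be finite dimensional $k$-algebras and let $S$ be a non-zero commutative $k$-algebra. If there is an isomorphism of $S$-algebras $\Theta:B\otimes S\to C\otimes S$, then $B\cong C$ as $k$-algebras.
\end{lem}

\begin{proof}
Fix $k$-bases of $B$ and $C$, and let $S'$ be the subalgebra of $S$ generated by the entries of the matrices of $\Theta$ and $\Theta^{-1}$. Then $\Theta$ restricts to an isomorphism of $S'$-algebras $B\otimes S'\to C\otimes S'$. As $S'$ is non-zero and affine, the Nullstellensatz provides a homomorphism $S'\to k$. Base change along it gives $B\cong C$.
\end{proof}

\subsection{The main theorem}\label{main}
For $k=\C$, the next statement is \cite[Theorem 4.2]{BG}.

\begin{thm}
Let $A$ be a Poisson $Z_0$-order over $k$. If $x,y\in\mathcal{Z}$ lie in the same symplectic core, then $A_x\cong A_y$ as $k$-algebras.
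\end{thm}

\begin{proof}
By Lemma \ref{hom}, the homomorphisms $\varphi_x,\varphi_y:Z_0\to R$ have the same kernel $P$. Since $R$ is a domain, $P$ is prime, and $\varphi_x$ and $\varphi_y$ induce two embeddings of $F=\mathrm{Fract}(Z_0/P)$ in $\mathrm{Fract}(R)$. Write $K_x$ and $K_y$ for the resulting field extensions of $F$, and put
\[
S=K_x\otimes_FK_y.
\]
This commutative algebra is non-zero, being a tensor product of non-zero vector spaces over a field. By construction the two composites
\[
Z_0\xrightarrow{\ \varphi_x\ }R\subseteq K_x\longrightarrow S,\qquad
Z_0\xrightarrow{\ \varphi_y\ }R\subseteq K_y\longrightarrow S
\]
are equal. Extending scalars in Proposition \ref{triv} along the two maps $R\to S$ therefore gives isomorphisms of $S$-algebras
\begin{equation}\label{both}
A_x\otimes S\ \cong\ A\otimes_{Z_0}S\ \cong\ A_y\otimes S.
\end{equation}
Now apply Lemma \ref{descent}.
\end{proof}

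\subsection{Poisson ideals}\label{ideals}
In \cite[4.3]{BG} one also needs the isomorphism to respect certain Poisson ideals. The one just constructed respects them all. For an ideal $I$ of $A$, write $I_x=\pi_x(I)$.

\begin{prop}
The isomorphism $\theta:A_x\to A_y$ constructed in (\ref{main}) satisfies $\theta(I_x)=I_y$ for every Poisson ideal $I$ of $A$.
\end{prop}

\begin{proof}
Each $\delta^{(\alpha)}$ preserves $I$, so $\Phi_x(I)\subseteq I_x\otimes R$. Modulo $\n$ the image of $\Phi_x(I)$ is $I_x$, so $\Phi_x(I)$ generates the $R$-module $I_x\otimes R$ by Nakayama's lemma. The same holds at $y$. Thus in (\ref{both}) both $I_x\otimes S$ and $I_y\otimes S$ correspond to the $S$-span of $I\otimes1$, and the composite isomorphism $\Theta$ maps the first onto the second.

With $S'$ as in (\ref{descent}), we have $(I_x\otimes S)\cap(A_x\otimes S')=I_x\otimes S'$, and likewise at $y$. Hence $\Theta(I_x\otimes S')=I_y\otimes S'$. Applying the homomorphism $S'\to k$ gives $\theta(I_x)=I_y$.
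\end{proof}

\subsection{}\label{remarks}
\textbf{Remarks. 1.} The Poisson axioms were never used. The proof applies to any finite or countable set of derivations of $A$ which preserve $Z_0$, with cores defined by the ideals stable under that set.

\textbf{2.} Characteristic zero was needed only to divide by factorials. In characteristic $p$ the statement is true for a trivial reason. The $p$th powers of the elements of $\m_x$ generate a Poisson ideal with radical $\m_x$, so each symplectic core is a single point.

\textbf{3.} Algebraic closure cannot be dropped, even for rational points. Give $A=\R[v^{\pm1},w]$ the Poisson bracket with $\{w,v\}=v/2$, and let $Z_0=\R[u^{\pm1},w]$, where $u=v^2$. A Poisson ideal of $Z_0$ is stable under $\partial/\partial u$ and $\partial/\partial w$, so it is $0$ or $Z_0$, and there is just one symplectic core. The fibres at $(u,w)=(1,0)$ and $(-1,0)$ are nevertheless $\R\times\R$ and $\C$.

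\begin{thebibliography}{99}

\bibitem{And} Y. Andr\'e, \emph{Solution algebras of differential equations and quasi-homogeneous varieties: a new differential Galois correspondence}, arXiv:1107.1179.

\bibitem{BG} K. A. Brown and I. Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. \textbf{559} (2003), 193--216; arXiv:math/0201042.

\bibitem{BY} K. A. Brown and M. T. Yakimov, \emph{Poisson trace orders}, arXiv:2211.11660.

\bibitem{DeCL} C. De Concini and V. Lyubashenko, \emph{Quantum function algebra at roots of 1}, Adv. Math. \textbf{108} (1994), 205--262.

\bibitem{DeCP} C. De Concini and C. Procesi, \emph{Quantum groups}, in: D-modules, representation theory, and quantum groups, Lecture Notes in Math. 1565, Springer, 1993, 31--140.

\bibitem{Dix} J. Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math. 11, Amer. Math. Soc., 1996.

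\bibitem{Fli} M. Fliess, \emph{Fonctionnelles causales non lin\'eaires et ind\'etermin\'ees non commutatives}, Bull. Soc. Math. France \textbf{109} (1981), 3--40.

\bibitem{Hei} F. Heiderich, \emph{Galois theory of Artinian simple module algebras}, arXiv:1111.6522.

\bibitem{Katz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Mau} A. Maurischat, \emph{Picard--Vessiot theory of differentially simple rings}, arXiv:1304.7663.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Wiley, 1987.

\bibitem{Sei} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem{Sk1} S. Skryabin, \emph{Projectivity of Hopf algebras over subalgebras with semilocal central localizations}, arXiv:math/0610658.

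\bibitem{Sk2} S. Skryabin, \emph{Local triviality of equivariant algebras} (cited from memory).

\bibitem{SZ} J. Song and W. Zhang, \emph{Quantum symmetric spaces at roots of 1}, arXiv:2610.25624.

\end{thebibliography}

\end{document}
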